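# Sidorenko's inequality from large codegrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a bipartite graph with sides $A,B$. We prove that $H$ satisfies Sidorenko's inequality as soon as two vertices of $A$ have $2|A|-2$ common neighbours. We also prove a local version, in which $|A|$ is replaced by the size of second neighbourhoods. Consequently, the blow-up $H_A^p$ of Conlon and Lee is Sidorenko for all $p\ge \min\{2|A|-2,\ 100\Delta(H)^2\}$. The best previous general bound was exponential in $|A|$. Replacing every edge of a regular graph by eight paths of one even length also gives a Sidorenko graph. Finally, we extend Szegedy's theorem on thick graphs to a strictly larger class, which contains almost all bipartite graphs with sides of sizes $n$ and $8n$.

## 1. Introduction

Let $t(H,G)$ be the probability that a random map $V(H)\to V(G)$ is a homomorphism. A bipartite graph $H$ is *Sidorenko* if
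$$t(H,G)\ge t(K_2,G)^{e(H)}\qquad\text{for every graph }G.$$
It is *forcing* if every growing sequence of graphs with $t(K_2,G_i)\to\rho\in(0,1)$ and $t(H,G_i)\to\rho^{e(H)}$ is quasirandom.

Sidorenko [15], and in another form Erdős and Simonovits, conjectured that every bipartite graph is Sidorenko. A recent preprint [14] gives a counterexample to this conjecture and to the forcing conjecture. The problem is therefore to determine which graphs have these properties.

### Previous results

Szegedy [16] proved that *thick* graphs are Sidorenko. These graphs are built from an edge by reflections, subject to a linear condition. They include graphs with a vertex complete to the other side [2], tree-arrangeable graphs [12] and hypercubes [10]. Other classes defined by tree decompositions and reflection groups appear in [4, 5, 8].

For graphs without such structure, the strongest results come from the averaging method of Conlon and Lee [6]. Let $H$ have sides $A,B$, with $|A|=n$. The *blow-up* $H_A^p$ consists of $p$ copies of $H$ glued along $A$.

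- Conlon and Lee [6] proved that $H$ is Sidorenko under a divisibility condition on the degree sequence of $B$. It follows that $H_A^{p}$ is Sidorenko for $p=n!$.
- Coregliano [7] proved that $H$ is Sidorenko if, for each $k\geq 2$, the number of vertices of degree $k$ in $B$ is either zero or at least $\binom nk$.
- Im, Li and Liu [11] proved that replacing the edges of an $n$-vertex graph by at least $\binom n2$ paths in total, all of one even length, gives a Sidorenko graph. Zhao [18] recently extended this result, with the same threshold.

### New results

**Theorem 1.** *Let $H$ be a bipartite graph with sides $A,B$. If two distinct vertices of $A$ have at least $2|A|-2$ common neighbours, then $H$ is Sidorenko and forcing.*

Nothing is assumed about the rest of $H$. The next criterion does not depend on the order of $H$.

**Theorem 2.** *Let $H$ be a bipartite graph with sides $A\neq\emptyset$ and $B$, and let $d\ge1$ be an integer. Suppose that every $a\in A$ has at most $d$ vertices at distance two, and has at least $100d$ common neighbours with one of them. Then $H$ is Sidorenko and forcing.*

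**Corollary 3.** *Let $H$ be a bipartite graph with sides $A,B$ and maximum degree $\Delta$, and let $n=|A|\ge2$.*

*(a) $H_A^p$ is Sidorenko for every positive integer $p\ge\min\{2n-2,\ 100\Delta(\Delta-1)\}$.*

*(b) If at least $n^3$ vertices of $B$ have degree at least two, then $H$ is Sidorenko. Hence, for each $n$, only finitely many non-Sidorenko bipartite graphs of minimum degree at least two have a side of size $n$.*

**Theorem 4.** *Let $\Gamma$ be a graph with $n$ vertices and maximum degree $\Delta\ge 1$, and let $\ell\ge1$. Replace each edge $e$ by $\mu_e\ge0$ internally disjoint paths of length $2\ell$. If $\sum_e\mu_e\ge(4\Delta-1)n$, the resulting graph is Sidorenko. In particular, if $\Gamma$ is regular, eight paths per edge suffice.*

The table compares the sufficient values of $p$.

| Family | Previous general bound | This paper |
|---|---|---|
| $H_A^p$, with $H$ arbitrary | $\binom n{\lfloor n/2\rfloor}$ [7] | $2n-2$ |
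| $H_A^p$, with $H$ $\Delta$-regular | $\binom n\Delta/n$ [7] | $100\Delta(\Delta-1)$ |
| $p$ paths of length $2\ell$ per edge of a $\Delta$-regular graph | $(n-1)/\Delta$ [11] | $8$ |

The inequality behind Theorem 1 can also be added to Szegedy's framework. This defines the class of *star-thick* graphs in Section 6 and gives a strict extension of his main theorem.

**Theorem 5.**

*(a) Every star-thick graph is Sidorenko.*

*(b) Every thick graph is star-thick, and so is every graph satisfying the hypothesis of Theorem 1.*

*(c) With probability tending to $1$, a uniformly random bipartite graph with sides of sizes $n$ and $8n$ satisfies the hypothesis of Theorem 1 and is not thick.*

The graphs in (c) also fail Coregliano's condition, since each degree is about half the size of the opposite side.

There are two main tools. Lemma 7 constructs a random star in which some pairs of leaves are biased towards large codegree, and shows that the resulting gain pays for deleting the centre. Lemma 8 spreads a distribution on $O(\Delta)$ variables over any graph of maximum degree $\Delta$, with a controlled loss of entropy.

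Lemma 7 uses the symmetry of the adjacency matrix of $G$. Our results concern the inequality as defined above, and we do not claim its variant for non-symmetric kernels.

## 2. Preliminaries

We write $\mathbb E_x$ for a uniform average and $\operatorname{Ent}$ for Shannon entropy. For a random variable $X$ with values in a finite set $\Omega$, put
$$D(X)=\log|\Omega|-\operatorname{Ent}(X),\qquad D(X\mid Y)=D(X,Y)-D(Y).$$
If $f(x)=|\Omega|\Pr(X=x)$ is the *density* of $X$, then $D(X)=\mathbb E\log f(X)$. Shannon's inequalities give
$$0\le D(X)\le D(X\mid Y)\le D(X\mid Y,Z).\tag{1}$$
In particular, $D$ is superadditive and supermodular. For any function $f\ge0$ with $f(X)>0$ almost surely, Jensen's inequality gives
$$\log\mathbb E_x f(x)\ge \mathbb E\log f(X)-D(X).\tag{2}$$

For a graph $G$ with at least one edge, put
$$\tau(H,G)=t(H,G)/t(K_2,G)^{e(H)}.$$
An *arc* is an ordered pair of adjacent vertices. Call $G$ *transitive* if it has an edge and its automorphism group is transitive on vertices and on arcs. The reduction to transitive hosts is due to Szegedy [17]. We include a proof that also handles forcing.

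**Lemma 6.** *If $\tau(H,G)\ge1$ for all transitive $G$, then $H$ is Sidorenko. If $\tau(H,G)\ge\tau(C_4,G)$ for all transitive $G$, then $H$ is Sidorenko and forcing.*

*Proof.* Delete the isolated vertices of $H$, and put $v=|V(H)|$ and $e=e(H)$. Then $v\le2e$. Let $G$ be any graph with $n$ vertices and $a>0$ arcs. Let $(X,Y)$ be a uniformly random arc, and put $h=\operatorname{Ent}(X)$.

For $R$ divisible by $a$, define a graph $G_R$ as follows. Its vertices are the sequences in $V(G)^R$ whose empirical distribution is the law of $X$. Two sequences $x,y$ are adjacent if every arc of $G$ occurs exactly $R/a$ times among the pairs $(x_i,y_i)$.

Permuting coordinates shows that $G_R$ is transitive. By Stirling's formula it has $\exp(Rh+o(R))$ vertices and $\exp(R\log a+o(R))$ arcs. Also $\hom(H,G_R)\le\hom(H,G)^R$. Since $\tau(H,G)=\hom(H,G)a^{-e}n^{2e-v}$, we obtain
$$\log\tau(H,G_R)\le R\big[\log\tau(H,G)-(2e-v)D(X)\big]+o(R).\tag{3}$$
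This proves the first assertion.

Now assume the second hypothesis. Since $\tau(C_4,K_2)=2$, the graph $H$ is not a matching, so $2e-v\ge1$. Let $X'$ be a conditionally independent copy of $X$ given $Y$. Let $Y'$ be a conditionally independent copy of $Y$ given $(X,X')$. Then $(X,Y,X',Y')$ is a random homomorphism of $C_4$, with a rational law and uniform arc marginals. Its entropy is $4\log a-4h+I$, where $I=I(X;X')$ is the mutual information.

For suitably divisible $R$, every length-$R$ sequence with this empirical distribution is a homomorphism $C_4\to G_R$. Therefore $\log\tau(C_4,G_R)\ge RI+o(R)$, and (3) gives
$$\log\tau(H,G)\ge D(X)+I\ge\tfrac12D(X,X')\ge 0.$$
Thus $H$ is Sidorenko.

Suppose that along a sequence of graphs $a/n^2\to\rho>0$ and $\tau(H,G)\to1$. By Pinsker's inequality, the law of $(X,X')$ is at $\ell^1$-distance $o(1)$ from uniform. In particular, $\sum_y|\deg y-a/n|=o(n^2)$. Now
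$$\Pr(X=x,X'=x')=\sum_{y\in N(x)\cap N(x')}\frac1{a\deg y}.$$
The $\ell^1$-distance between this function and $n|N(x)\cap N(x')|/a^2$ is at most
$$\sum_y\frac{\deg y\,|a-n\deg y|}{a^2}=o(1).$$
Hence $\sum_{x,x'}\big||N(x)\cap N(x')|-\rho^2n\big|=o(n^3)$. This is one of the equivalent definitions of quasirandomness [1]. ∎

From now on $G$ is transitive, $\rho=t(K_2,G)$, and $W(x,y)=\rho^{-1}\mathbf 1[xy\in E(G)]$. Thus $\mathbb E_yW(x,y)=1$ for every $x$. For a tuple $x_S=(x_i)_{i\in S}$ of vertices, define the normalised codegree
$$C(x_S)=\mathbb E_y\prod_{i\in S}W(x_i,y).$$
If $H$ has sides $A,B$, then $\tau(H,G)=\mathbb E_{x_A}\prod_{b\in B}C(x_{N(b)})$. So (2) gives
$$\log\tau(H,G)\ge\sum_{b\in B}\mathbb E\log C(X_{N(b)})-D(X_A)\tag{4}$$
for every random tuple $X_A$ for which all $C(X_{N(b)})$ are almost surely positive.

Put $M_m=\tau(K_{2,m},G)$. Since $W$ is symmetric, we may average over either side of $K_{2,m}$ first:
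$$M_m=\mathbb E_{x,x'}C(x,x')^m=\mathbb E_{x_1,\dots,x_m}C(x_1,\dots,x_m)^2.\tag{5}$$
The first expression shows that $M_1=1$ and that $M_m^{1/m}$ is nondecreasing in $m$. In particular, $M_m\ge M_2=\tau(C_4,G)\ge1$ for $m\ge2$.

## 3. A tilted star

Fix integers $r\ge1$ and $m\ge2r$. Call the sets $\{2j-1,2j\}$, for $1\le j\le r$, *couples*. For $S\subseteq[m]$, let $r(S)$ be the number of couples contained in $S$.

**Lemma 7.** *There are a number $\gamma\ge0$ and random vertices $Y,X_1,\dots,X_m$ of $G$ such that the following hold for every $S\subseteq[m]$.*

*(a) Each $(X_i,Y)$ is a uniform arc. Given $X_S$, the vertex $Y$ is a uniform common neighbour of $X_S$.*

*(b) $\mathbb E\log C(X_S)\ge r(S)\gamma$.*

*(c) $D(X_{[m]})\le2r(m-1)\gamma-(2r-1)\log M_m$.*

*(d) If $r(S)=0$, then $D(X_S)\le|S|\gamma$.*

*Proof.* Put $\varphi(x,x')=C(x,x')^{m-1}/M_m$. By transitivity, $\mathbb E_{x'}W(x',y)\varphi(x,x')$ takes the same value on all arcs $(x,y)$. Its average over arcs is
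$$\mathbb E_{x,y,x'}W(x,y)W(x',y)\varphi(x,x')=\mathbb E_{x,x'}C(x,x')^m/M_m=1.$$
Therefore, for all vertices $x,y$,
$$\mathbb E_{x'}W(x,y)W(x',y)\varphi(x,x')=W(x,y).\tag{6}$$

Give $(Y,X_1,\dots,X_m)$ the density
$$\prod_{i=1}^mW(x_i,y)\prod_{j=1}^r\varphi(x_{2j-1},x_{2j}).$$
Average out the leaves one at a time, using (6) and $\mathbb E_xW(x,y)=1$. This shows that the expression is a probability density, and that $(Y,X_S)$ has density
$$\prod_{i\in S}W(x_i,y)\prod_{\text{couples }\{i,i'\}\subseteq S}\varphi(x_i,x_{i'}).$$
Part (a) follows. Averaging over $y$ replaces the first product by $C(x_S)$. Define
$$\gamma=\mathbb E\log C(X_1,X_2),\qquad\eta=\mathbb E\log\varphi(X_1,X_2)=(m-1)\gamma-\log M_m.$$
All couples have the same law, so
$$D(X_S)=\mathbb E\log C(X_S)+r(S)\eta.\tag{7}$$
For a single couple this gives $0\le D(X_1,X_2)=\gamma+\eta=m\gamma-\log M_m$. Hence
$$\gamma\ge\tfrac1m\log M_m\ge0.\tag{8}$$

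By superadditivity, $D(X_S)\ge r(S)(\gamma+\eta)$. Together with (7), this proves (b).

For nonempty $S$, apply (2) to $f=C^2$. The second expression in (5), together with (7), gives
$$\log M_{|S|}\ge2\,\mathbb E\log C(X_S)-D(X_S)=D(X_S)-2r(S)\eta.$$
Taking $S=[m]$ gives (c). If $r(S)=0$, we get
$$D(X_S)\le\log M_{|S|}\le\tfrac{|S|}m\log M_m\le|S|\gamma$$
by (8). This is (d). ∎

**Proof of Theorem 1.** Identify $A$ with $[n]$ so that $1$ and $2$ have at least $2n-2$ common neighbours. Apply Lemma 7 with $m=n$ and $r=1$. By (b), every term of the sum in (4) is nonnegative, and at least $2n-2$ terms are at least $\gamma$. By (c),
$$\log\tau(H,G)\ge(2n-2)\gamma-\big(2(n-1)\gamma-\log M_n\big)=\log M_n\ge\log\tau(C_4,G).$$
Lemma 6 completes the proof. ∎

## 4. A localisation lemma

The construction below makes conditionally independent copies, as in [4, 16], one colour class at a time. It is an entropy analogue of iterated dependent random choice [3]. For related recent work using many cliques to find bounded-degree graphs, see Draganić and Sudakov [9]. Here we need to preserve the joint distribution on each clique exactly.

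**Lemma 8.** *Let $Z_1,\dots,Z_q$ be random variables with values in finite sets $\Omega_1,\dots,\Omega_q$. Let $\Gamma$ be a graph of maximum degree at most $\Delta$. Suppose each vertex $v$ has a list $L(v)\subseteq[q]$ of size $k>2\Delta$, and put*
$$\theta_v=D\big((Z_s)_{s\ge\min L(v)}\big).$$
*Then there are a proper colouring $\sigma$ of $\Gamma$, with $\sigma(v)\in L(v)$, and random variables $\xi_v\in\Omega_{\sigma(v)}$ such that:*

*(i) for every clique $Q$ of $\Gamma$, the tuples $(\xi_v)_{v\in Q}$ and $(Z_{\sigma(v)})_{v\in Q}$ have the same law;*

*(ii) $\displaystyle D(\xi_{V(\Gamma)})\le\frac1{k-2\Delta}\sum_v\theta_v$.*

*Proof.* Write $\sim$ for equality in law.

**The process.** For $U\subseteq V(\Gamma)$, let $\operatorname{Col}(U)$ be the set of proper colourings of $\Gamma[U]$ from the lists. It is nonempty because $k>\Delta$. For each $\sigma\in\operatorname{Col}(U)$ we define a random process.

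First sample $Z=(Z_1,\dots,Z_q)$. Then visit the vertices of $U$ in order of increasing colour, breaking ties by a fixed order of $V(\Gamma)$. Suppose $v$ has colour $s$, and let $P(v)$ be the set of its neighbours in $U$ of smaller colour. Using fresh randomness, sample $\xi_v$ from the conditional law of $Z_s$ given $(Z_{>s},\xi_{P(v)})$. Thus
$$(\xi_v,Z_{>s},\xi_{P(v)})\sim(Z_s,Z_{>s},\xi_{P(v)}).\tag{9}$$
Define the *cost* of $v$ by
$$c_v(U,\sigma)=D(\xi_v\mid Z,\text{ all earlier }\xi_u)=D(Z_s\mid Z_{>s},\xi_{P(v)}).\tag{10}$$
The two expressions agree by conditional independence and (9).

**Clique marginals.** We claim that if $Q\subseteq U$ is a clique whose colours are all at most $s$, then
$$(\xi_Q,Z_{>s})\sim\big((Z_{\sigma(u)})_{u\in Q},Z_{>s}\big).$$
Use induction on $|Q|$, the empty case being trivial. By taking marginals, we may assume that some $v\in Q$ has colour $s$. Then $Q\setminus\{v\}\subseteq P(v)$, so (9) lets us replace $\xi_v$ by $Z_s$ on the left. Now apply the induction hypothesis to $Q\setminus\{v\}$ and $s-1$. This proves the claim, so (i) holds for every $\sigma\in\operatorname{Col}(V(\Gamma))$.

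**Average cost.** The linear system
$$(k-\Delta)w_v=\theta_v+\sum_{u\in N_\Gamma(v)}w_u\qquad(v\in V(\Gamma))\tag{11}$$
has a nonnegative solution. Indeed, its Neumann series has nonnegative terms and converges because $k-\Delta>\Delta$. Summing (11) over $v$ gives
$$(k-2\Delta)\sum_vw_v\le\sum_v\theta_v.\tag{12}$$
We prove by induction on $|U|$ that
$$\frac1{|\operatorname{Col}(U)|}\sum_{\sigma\in\operatorname{Col}(U)}c_v(U,\sigma)\le w_v\qquad\text{for all }v\in U.\tag{13}$$

Fix $v\in U$, put $U'=U\setminus\{v\}$, and fix $\pi\in\operatorname{Col}(U')$. Consider the process for $(U',\pi)$, and abbreviate $c_u=c_u(U',\pi)$. Let $N_s$ be the set of neighbours of $v$ in $U'$ of colour $s$, and let $P_s=\bigcup_{j<s}N_j$. Put
$$a_s=D(Z_s\mid Z_{>s},\xi_{P_s})\quad(s\le q),\qquad F_s=D(Z_{\ge s},\xi_{P_s})\quad(s\le q+1).$$

Suppose $\sigma\in\operatorname{Col}(U)$ extends $\pi$ and $\sigma(v)=s$. The processes for $(U,\sigma)$ and $(U',\pi)$ coincide until colour $s$ is reached. Therefore (10) gives
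$$c_v(U,\sigma)=a_s.\tag{14}$$

Let $s_0=\min L(v)$. Apply the chain rule in the order of the process. By (1), conditioning $\xi_u$ on only some of the previously sampled variables gives a value at most $c_u$. Hence
$$F_{s_0}\le\theta_v+\sum_{u\in P_{s_0}}c_u$$
and
$$F_{s+1}=F_s-a_s+D(\xi_{N_s}\mid Z_{>s},\xi_{P_s})\le F_s-a_s+\sum_{u\in N_s}c_u.$$
Sum over $s_0\le s\le q$ and use $F_{q+1}\ge0$. Since all $a_s$ are nonnegative, (14) yields
$$\sum_{\sigma\text{ extending }\pi}c_v(U,\sigma)\le\sum_{s=s_0}^qa_s\le\theta_v+\sum_{u\in N_\Gamma(v)\cap U'}c_u(U',\pi).$$

Now sum over $\pi$. The induction hypothesis and (11) give
$$\sum_{\sigma\in\operatorname{Col}(U)}c_v(U,\sigma)\le|\operatorname{Col}(U')|\,(k-\Delta)w_v.$$
Every $\pi$ has at least $k-\Delta$ extensions, so $|\operatorname{Col}(U)|\ge(k-\Delta)|\operatorname{Col}(U')|$. This proves (13).

**Conclusion.** Take $U=V(\Gamma)$. By (13), some colouring $\sigma$ has $\sum_vc_v(U,\sigma)\le\sum_vw_v$. The chain rule and (1) give $D(\xi_U)\le\sum_vc_v(U,\sigma)$. Now (12) proves (ii). ∎

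## 5. Proofs of Theorem 2, Corollary 3 and Theorem 4

**Proof of Theorem 2.** Call a pair of vertices of $A$ *heavy* if it has at least $100d$ common neighbours. Let $\mathcal P$ be a maximal family of disjoint heavy pairs. It is nonempty.

Every vertex of $A$ lies in a heavy pair. By maximality, it therefore belongs to a pair of $\mathcal P$ or is at distance two from a vertex of such a pair. Each pair of $\mathcal P$ accounts in this way for at most $2+2(d-1)$ vertices, so
$$|A|\le2d|\mathcal P|.\tag{15}$$

Partition $A$ into *blocks*: the pairs of $\mathcal P$ and the remaining singletons. Let $\Gamma$ be the graph on the blocks in which two blocks are adjacent if some $N(b)$, $b\in B$, meets both. Its maximum degree is at most $\Delta=2d$.

Put $k=8d$, so that $k-2\Delta=k/2$. Apply Lemma 7 with $m=3k$ and $r=k$, and set
$$Z_j=(X_{2j-1},X_{2j}),\qquad Z_{k+j}=X_{2k+j}\qquad(1\le j\le k).$$
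Give each pair the list $\{1,\dots,k\}$ and each singleton the list $\{k+1,\dots,2k\}$. By Lemma 7(c) and (d),
$$\theta_v\le6k^2\gamma-k\log M_m\ \text{ for pairs},\qquad\theta_v\le k\gamma\ \text{ for singletons}.$$

Apply Lemma 8. After ordering each pair of $\mathcal P$ arbitrarily, we may regard the resulting variables as a random tuple $\xi_A\in V(G)^A$. By Lemma 8(ii) and (15),
$$D(\xi_A)\le|\mathcal P|\,(12k\gamma-2\log M_m)+2|A|\gamma\le|\mathcal P|\,(100d\gamma-2\log M_m).$$

For $b\in B$, the blocks meeting $N(b)$ form a clique of $\Gamma$, so they have distinct colours. By Lemma 8(i), $\xi_{N(b)}$ has, up to order, the law of some $X_S$, where $r(S)$ is the number of pairs of $\mathcal P$ contained in $N(b)$. Each pair of $\mathcal P$ is contained in at least $100d$ of the sets $N(b)$. Lemma 7(b) therefore gives
$$\sum_{b\in B}\mathbb E\log C(\xi_{N(b)})\ge100d\,|\mathcal P|\,\gamma.$$
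By (4),
$$\log\tau(H,G)\ge2|\mathcal P|\log M_m\ge\log\tau(C_4,G).$$
Lemma 6 completes the proof. ∎

**Proof of Corollary 3.** (a) A vertex of $A$ with no vertex at distance two is the centre of a star component of $H_A^p$, possibly a single vertex. Stars are Sidorenko, and so are disjoint unions of Sidorenko graphs. We may therefore discard these components. If no vertex of $A$ remains, we are done.

Otherwise, in $H_A^p$, each remaining vertex of $A$ has at most $\Delta(\Delta-1)$ vertices at distance two, and has at least $p$ common neighbours with each of them. Theorem 1 applies if $p\ge2n-2$, and Theorem 2 applies if $p\ge100\Delta(\Delta-1)$.

(b) Some pair in $A$ has at least $n^3/\binom n2>2n$ common neighbours. Apply Theorem 1. ∎

**Proof of Theorem 4.** Let $H$ be the resulting graph. View $W$ as the operator $(Wf)(x)=\mathbb E_yW(x,y)f(y)$, and let $J$ be the kernel of $W^{2\ell}$. Then $J$ is symmetric and nonnegative, and
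$$\tau(H,G)=\mathbb E_{x_{V(\Gamma)}}\prod_{uv\in E(\Gamma)}J(x_u,x_v)^{\mu_{uv}}.$$
Since $G$ is regular, $\mathbb E(f\cdot Jf)=\mathbb E\big[(W^\ell f)^2\big]\ge(\mathbb Ef)^2$ for every $f$.

We first recall the standard clique bound for such kernels (cf. [13]). For $f\ge0$,
$$T_k(f):=\mathbb E_{x_1,\dots,x_k}\prod_if(x_i)\prod_{i<j}J(x_i,x_j)\ge(\mathbb Ef)^k.$$
This is clear if $k=1$ or $f=0$. Otherwise, induction and Jensen's inequality give
$$T_k(f)=\mathbb E_xf(x)\,T_{k-1}\big(fJ(x,\cdot)\big)\ge\mathbb E\big[f\,(Jf)^{k-1}\big]\ge\frac{\big(\mathbb E(f\cdot Jf)\big)^{k-1}}{(\mathbb Ef)^{k-2}}\ge(\mathbb Ef)^k.$$

Take $k=4\Delta$, and give $Z=(Z_1,\dots,Z_k)$ the exchangeable density $\prod_{i<j}J(z_i,z_j)/T_k(1)$. Put $\beta=\mathbb E\log J(Z_1,Z_2)$. Then
$$0\le D(Z)=\binom k2\beta-\log T_k(1)\le\binom k2\beta,$$
so $\beta\ge0$. Apply Lemma 8 with all lists equal to $[k]$. We obtain $\xi$ with $\mathbb E\log J(\xi_u,\xi_v)=\beta$ for every edge $uv$, and
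$$D(\xi)\le\frac n{2\Delta}\binom{4\Delta}2\beta=(4\Delta-1)n\beta.$$
By (2),
$$\log\tau(H,G)\ge\Big(\sum_e\mu_e-(4\Delta-1)n\Big)\beta\ge0,$$
and Lemma 6 applies. For regular $\Gamma$, eight paths per edge give $\sum_e\mu_e=4\Delta n$. ∎

## 6. Extending Szegedy's theorem

Let $F$ be a graph and $I\subseteq L\subseteq V(F)$. The *reflection along $I\subseteq L$* glues a new copy of $F[L]$ to $F$ along $I$. We write $S'$ for the copy of a set $S\subseteq L$.

Start with the star with centre $0$ and leaves $1,\dots,m$, where $m\ge1$. Perform a finite sequence of reflections, ending with a graph $F$. Call a triple $(g,\lambda,\gamma)$, with $g:2^{V(F)}\to\mathbb R$ and $\lambda,\gamma\ge0$, *admissible* if it satisfies the following conditions.

**(A1)** The function $g$ is supermodular, vanishes on sets of size at most one, and equals $\lambda$ on edges.

**(A2)** For each reflection along $I\subseteq L$, performed on a graph with vertex set $V$,
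$$g(S')=g(S)\quad(S\subseteq L),\qquad g(V\cup L')=g(V)+g(L)-g(I).$$

**(A3)** If $m\ge2$, then $g([m])\le2(m-1)\gamma$ and
$$g(S\cup\{0\})-g(S)\le|S|\lambda-\gamma\,\mathbf 1[\{1,2\}\subseteq S]\qquad(S\subseteq[m]).$$

**Definition.** A graph $H$ is *star-thick* if there are such a construction and a set $U\subseteq V(F)$ with $F[U]\cong H$, such that $g(U)\le e(H)\lambda$ for every admissible triple.

As with thickness, checking this condition for a given construction is a finite linear program.

**Proof of Theorem 5.** (a) Let $G$ be transitive and put $\lambda=\log(1/\rho)$. If $m=1$, map the initial star to a uniform arc and put $\gamma=0$. If $m\ge2$, use the distribution and the number $\gamma$ from Lemma 7 with $r=1$, setting $X_0=Y$. At each reflection, append a conditionally independent copy of $X_L$ over $X_I$. This produces a random homomorphism $F\to G$ in which every edge is a uniform arc.

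Put $g(S)=D(X_S)$. Condition (A1) follows from (1) and the uniform marginals. Condition (A2) holds by construction. For $m\ge2$ and $S\subseteq[m]$, Lemma 7(a) gives
$$g(S\cup\{0\})-g(S)=D(Y\mid X_S)=|S|\lambda-\mathbb E\log C(X_S).$$
So (A3) follows from Lemma 7(b) and (c), and the triple is admissible. Applying (2) to the indicator function of $\operatorname{Hom}(H,G)$ gives
$$\log t(H,G)\ge-g(U)\ge e(H)\log\rho.$$
Now apply Lemma 6.

(b) We recall what thickness means [16, Sections 5–6]. A thick graph $H$ is obtained from a single edge by reflections. During the construction certain pairs of vertex sets are recorded. Each is either a copy of an earlier recorded pair, or has the form $(S_1,S_2')$ with $I\subseteq S_1\subseteq V$ and $I\subseteq S_2\subseteq L$ for some reflection. Pairing Szegedy's defining cone condition with a set function $g$ gives
$$g(V(H))\le\sum_{e\in E(H)}g(e)-\sum_{v\in V(H)}(\deg v-1)\,g(\{v\})\tag{16}$$
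whenever $g$ is nonnegative and supermodular, $g(\emptyset)=0$, and the supermodular inequality is an equality on all recorded pairs.

Use the same reflections with $m=1$, and let $(g,\lambda,\gamma)$ be admissible. By (A1), $g$ is nonnegative. By supermodularity, the quantity
$$g(S_1\cup S_2')-g(S_1)-g(S_2')+g(I)$$
is nonnegative and nondecreasing in $S_1$ and $S_2$. By (A2) it vanishes at $(S_1,S_2)=(V,L)$, so it vanishes for all such $S_1,S_2$. Condition (A2) also preserves these equalities under later copying. Thus (16) applies and gives $g(V(H))\le e(H)\lambda$. So $H$ is star-thick.

Now let $H$ satisfy the hypothesis of Theorem 1, with $A=[m]$ and distinguished pair $\{1,2\}$. For each $b\in B$, reflect along $N(b)\subseteq N(b)\cup\{0\}$. Then $U=V(F)\setminus\{0\}$ induces $H$. For any admissible triple, supermodularity, (A2) and (A3) give in turn
$$\begin{aligned}
g(U)&\le g(A)+g(V(F))-g(A\cup\{0\})\\
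&=g(A)+\sum_{b\in B}\big(g(N(b)\cup\{0\})-g(N(b))\big)\\
&\le2(m-1)\gamma+e(H)\lambda-(2m-2)\gamma=e(H)\lambda.
\end{aligned}$$

(c) Let $H$ be the random graph, with $|A|=n$. The codegrees of $\lfloor n/2\rfloor$ fixed disjoint pairs in $A$ are independent $\operatorname{Bin}(8n,1/4)$ variables. Each is at least $2n$ with probability $1/2+o(1)$. So the hypothesis of Theorem 1 holds with probability tending to $1$.

Put $s=\lceil\sqrt n\rceil$. With probability tending to $1$, the following also hold.

1. Any $s$ vertices of $A$ and $s$ vertices of $B$ span an edge. The failure probability is at most $(8n)^{2s}2^{-s^2}$.
2. Any two distinct vertices $u,u'$ satisfy $|N(u')\setminus N(u)|>s$. This follows from Chernoff's inequality and a union bound.

Suppose such an $H$ is obtained from a smaller graph by a reflection along $I\subsetneq L$. Put $T=L\setminus I$. If $u'\in T'$ is the copy of $u\in T$, then $N(u')\setminus N(u)\subseteq T'$. By property 2, the graph $H[T']$ has minimum degree greater than $s$. The same holds for the isomorphic graph $H[T]$. Thus both $T$ and $T'$ contain more than $s$ vertices from each side. But there are no edges between $T$ and $T'$, which contradicts property 1.

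Hence $H$ cannot be built from an edge by reflections, and so it is not thick. ∎
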